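\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\backslash}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\el}{\mathrm{ell}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}
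\title[The metaplectic Shalika model]{Multiplicity one and a root number criterion for the metaplectic Shalika model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an irreducible genuine representation of the double cover of $\GL_{2k}$, over a local field of characteristic zero, has at most one metaplectic Shalika functional up to scalars. This was conjectured by Frahm and Kaplan. Over $p$-adic fields we also determine which square-integrable representations have such a functional: the Flicker--Kazhdan lift must be symplectic, and its root number must take a prescribed value.
\end{abstract}
\maketitle

\section*{Introduction}
Let $F$ be a local field of characteristic zero. The Shalika model of $\GL_{2k}(F)$ owes its place in the theory of $L$-functions to two facts. It is unique \cite{JR,AGJ,CS}, and a square-integrable representation of the $p$-adic group has one precisely when its Langlands parameter is symplectic \cite{JNQ,Mat}. In this work we find the counterparts of both facts for the double cover $\wt G$ of $G=\GL_{2k}(F)$ defined by Kazhdan and Patterson \cite{KP}.

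Let $H=\GL_k^{\triangle}\ltimes U$ be the Shalika subgroup and $\psi$ the usual character of $U$. Call a genuine character $\chi$ of $\wt H$ extending $\psi$ a \emph{Shalika character}, and put
\[m(\pi,\chi)=\dim\Hom_{\wt H}(\pi,\chi).\]
Kaplan \cite{Kap} found that the twisted Jacquet module $\theta_{U,\psi}$ of the $p$-adic exceptional representation $\theta$ is one-dimensional. It thus defines a Shalika character $\chi_0$. Frahm and Kaplan \cite{FrK} built a global integral on the resulting model, and conjectured that multiplicity one holds for all irreducible representations, although it fails badly for Whittaker models of $\wt G$. They proved it for unramified and Archimedean principal series, under a regularity assumption. The case $k=1$ goes back to \cite{GHP}. We prove the conjecture.

\begin{theo}[see Theorem~\ref{thm:unique}]\label{A}
For every irreducible admissible genuine representation $\pi$ of $\wt G$ and every Shalika character $\chi$, $m(\pi,\chi)\le1$.
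\end{theo}

In particular, over a number field the metaplectic Shalika period of any irreducible cuspidal representation is factorizable.

The unramified computations of \cite{FrK} suggest that the model detects lifts from a classical group. This turns out to be half of the answer. Over a $p$-adic field, Flicker and Kazhdan \cite{FlK} (see also \cite{Zou}) attached to each genuine essentially square-integrable $\pi$ an essentially square-integrable representation $\Pi$ of $G$. The Shalika characters are $\chi_\eta=\chi_0\cdot(\eta\circ\det)$, where $\eta$ is a character of $F^*$ and the determinant is taken on $\GL_k$.

\begin{theo}[see Theorem~\ref{thm:main}]\label{B}
Assume $F$ is $p$-adic, and let $\pi$ be an irreducible genuine essentially square-integrable representation with lift $\Pi$. Then $m(\pi,\chi_\eta)=1$ if and only if the parameter of $\Pi\otimes\eta^{-1}$ is symplectic and
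\[\epsilon(\tfrac12,\Pi\otimes\eta^{-1})=\eta(-1)^k.\]
\end{theo}

There is no restriction on $k$ or on the residue characteristic. For example, among the characters $\chi_\eta$ with $\eta^2=1$, the metaplectic Steinberg representation admits all but $\chi_0$. For $k=1$ the criterion is a form of Waldspurger's description \cite{W91} of the Whittaker models of $\wt{\mathrm{SL}}_2$.

We prove Theorem~\ref{A} by the method of Gelfand and Kazhdan, which Nien \cite{Nien} applied to the linear Shalika model. On the cover it is not enough that the anti-involution preserves a double coset, because it may exchange the two sheets above it. We find a normal form for the relevant double cosets, and show that this sign is an invariant of a quadratic form, which can be chosen hyperbolic. Over $\R$ we add Shalika's argument with the Casimir operator \cite{Sha}, and an argument with unipotent stabilizers modeled on \cite{JSZ}.

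The proof of Theorem~\ref{B} compares local trace formulas. We write $m(\pi,\chi)$ as an integral of germs of the character of $\pi$ at the points $\diag(t,t)$, with $t\in\GL_k$ elliptic. For $G$ itself this is the formula of Beuzart-Plessis and Wan \cite{BW1}, which inspired our approach. The character identity of \cite{FlK} is a sum over square roots, and $\diag(t,t)$ has square roots of two kinds. The roots $\diag(s,s)$ contribute one half of the Shalika multiplicity of $\Pi$. The roots $\mat0t10$ contribute one half of the trace of $\mat0110$ on the linear periods of $\Pi$, which is a root number. The formula for this trace resembles the twisted formulas of \cite{BW2}; we prove it directly, using the Euler--Poincar\'e functions of Kottwitz \cite{Kot}. The transfer factor is never computed, since the exceptional representation supplies its germ.

Section~\ref{sec:prelim} contains preliminaries and \S~\ref{sec:unique} the proof of uniqueness. The trace formulas are established in \S~\ref{sec:trace} and compared in \S~\ref{sec:main}.

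\section{Preliminaries}\label{sec:prelim}

\subsection{The groups}
Put $G_k=\GL_k(F)$ and $G=G_{2k}$. Matrices in $G$ are written in $k\times k$ blocks. Let
\[u(X)=\mat1X01,\qquad u^-(X)=\mat10X1,\qquad c^\triangle=\mat c00c,\qquad w=\mat0110.\]
The first two families form the groups $U$ and $U^-$. Let $M=G_k\times G_k$, $P=MU$ and $H=G_k^\triangle U$. Fix a nontrivial additive character $\psi$ of $F$ and set $\psi(u(X))=\psi(\tr X)$.

\subsection{The metaplectic cover}
Let $\wt G$ be either of the two double covers of \cite{KP}, with the block-compatible section $\mathfrak s$ used in \cite{FrK}. One of them is pulled back from the double cover of $\mathrm{SL}_{2k+1}(F)$, and the other is its twist by the Hilbert symbol $(\det g,\det g')_2$. Over $\mathbb C$ the cover splits and Theorem~\ref{A} is contained in \cite{AGJ,CS}, so we assume $F\ne\mathbb C$. Over $\R$, representations are smooth Fr\'echet of moderate growth and functionals are continuous.

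Unipotent subgroups lift uniquely to $\wt G$, and we identify them with their lifts. The commutator of lifts of a scalar $z$ and of $g$ is
\begin{equation}\label{eq:comm}
[z,g]=(z,\det g)_2 .
\end{equation}
Thus the group $Z$ of square scalars has central preimage.

\subsection{An anti-involution}
Put $\tau(g)=w\,{}^tg\,w$. This anti-involution preserves $H$. Lifts of such involutions were studied by Kable \cite{Kab}.

\begin{claim}
The map $\tau$ lifts to an anti-involution of $\wt G$, also denoted $\tau$, such that $\chi\circ\tau=\chi$ for every Shalika character $\chi$.
\end{claim}
\begin{proof}
The automorphism $g\mapsto{}^tg^{-1}$ of $\mathrm{SL}_{2k+1}(F)$ lifts uniquely to the double cover, and it preserves $(\det g,\det g')_2$ on $G$. We obtain an involution $\iota$ of $\wt G$. Set $\tau(g)=\wt w\iota(g)^{-1}\wt w^{-1}$, where $\wt w$ lifts $w$. Then $\tau^2=1$, since $\wt w\iota(\wt w)=\pm1$.

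The quotient $(\chi\circ\tau)/\chi$ is a character of $H$ trivial on $U$. If $c$ is diagonal and $d$ lifts $\diag(c,1)$, then $d\tau(d)$ is a $\tau$-fixed lift of $c^\triangle$. The quotient is therefore trivial on the diagonal torus, and so on $H$.
\end{proof}

An element $g\in G$ is $\tau$-fixed if and only if $wg$ is symmetric, and then $\tau$ multiplies its lifts by a sign. Since $w\tau(x)gx={}^tx(wg)x$, and the sign is trivial for $g=1$,
\begin{equation}\label{eq:sign}
\text{the sign depends only on the isometry class of $wg$, and is $1$ if $wg$ is hyperbolic.}
\end{equation}

\begin{lemma}\label{lem:forms}
For $b\in G_j$ there is a symmetric $A\in G_j$ such that $Ab$ is symmetric. If $\det b$ is a square, we can take $A$ isometric to $Ab$.
\end{lemma}
\begin{proof}
Write $F^j=\bigoplus_iE_i[X]/(X^{n_i})$, where $E_i=F(\beta_i)$ is a field and $b$ acts by $\beta_i+X$. Choose $e_i\in E_i^*$. On the $i$-th summand let $A(v,v')$ be the trace to $F$ of the coefficient of $X^{n_i-1}$ in $e_ivv'$. Then $b$ is self-adjoint, and in the Witt group
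\[A\perp-Ab=\sum_{n_i\text{ odd}}\mathrm{Tr}_{E_i/F}\langle e_i,-e_i\beta_i\rangle .\]
Assume $\det b$ is a square. We choose the $e_i$ to make this class zero.

Over $\R$ only the real negative $\beta_i$ contribute. Their number in the sum is even, so we can choose signs which cancel.

Over a $p$-adic field the class has even rank and trivial discriminant, so it lies in $I^2(F)\cong\mathbb Z/2$. It vanishes if all the $\beta_i$ in the sum are squares. If some $\beta_i$ is not, multiply $e_i$ by a non-norm from $E_i(\sqrt{\beta_i})$. This adds the transfer of the anisotropic quaternary form over $E_i$, which is the nonzero element of $I^2(F)$ by \cite[\S~2]{Mil}. One of the two choices works.
\end{proof}

\begin{corollary}\label{cor:dual}
If $\pi$ is irreducible and genuine, $m(\pi,\chi)=m(\pi^\vee,\chi^{-1})$.
\end{corollary}
\begin{proof}
It suffices to show that $\pi^\vee$ is isomorphic to $g\mapsto\pi(\tau(g)^{-1})$ (compare \cite{ABPTV}), that is, $\Theta_\pi\circ\tau=\Theta_\pi$. The character $\Theta_\pi$ is a locally integrable class function, by Harish-Chandra and \cite{Li}. By \eqref{eq:comm} it vanishes where the determinant is not a square. If $\det g$ is a square, take $A$ isometric to $Ag$ as in the lemma, and let $\alpha$ lift $wA$. By \eqref{eq:sign}, $\tau$ multiplies $\alpha$ and $\alpha g$ by the same sign. Hence $\tau(g)=\alpha g\alpha^{-1}$ in $\wt G$.
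\end{proof}

\section{Uniqueness of the metaplectic Shalika model}\label{sec:unique}

\begin{theorem}\label{thm:unique}
If $\pi$ is irreducible, admissible and genuine, $m(\pi,\chi)\le1$ for every Shalika character $\chi$.
\end{theorem}

\subsection{The relevant double cosets}
Put $x=\mat0100$ and $\xi_0=\mat0010$. The group $H$ and its Lie algebra $\mathfrak h$ are the centralizers of $x$. The form $a\mapsto\tr(a\xi_0)$ on $\mathfrak h$ is the differential of the homomorphism $c^\triangle u(X)\mapsto\tr X$. For $g\in G$ define
\[\nu_g(a)=\tr(a\xi_0)-\tr(g^{-1}ag\xi_0),\qquad a\in\mathfrak h\cap g\mathfrak hg^{-1}.\]
We call $g$ \emph{relevant} if $\nu_g=0$. This depends only on $HgH$.

The intersection $\mathfrak h\cap g\mathfrak hg^{-1}$ is an associative algebra, and $\nu_g$ is the differential of an additive character of its unit group. So $\nu_g$ vanishes on any semisimple subalgebra. If $g$ is not relevant, there is therefore a nilpotent $a$ with $\nu_g(a)=1$. Then
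\begin{equation}\label{eq:irrel}
\chi(\exp(sa))\,\chi(\exp(-sg^{-1}ag))=\psi(s),\qquad s\in F.
\end{equation}
Indeed, the square of $\chi|_{\wt G_k^\triangle}$ factors through $\det$, so this character is trivial on unipotent one-parameter subgroups.

Put $g_b=\mat0{-b}10$. Given $F^k=F^j\oplus F^{k-j}$, we write $g\oplus g'$ for the blockwise direct sum of $g\in G_{2j}$ and $g'\in G_{2k-2j}$.

\begin{lemma}\label{lem:normal}
Each relevant double coset contains an element $u^-(z)\oplus g_b$, where $z$ is nilpotent of size $j\ge0$ and $b\in G_{k-j}$. We have $j=0$ exactly on the open cell $PwP$.
\end{lemma}
\begin{proof}
Let $y=gxg^{-1}$. The double coset of $g$ is determined by the $H$-orbit of $y$. The operator $xy+yx$ commutes with $x$ and $y$. Decompose $F^{2k}$ into the parts where it is nilpotent and invertible. On each part $\ker x=\operatorname{im}x$ and $\ker y=\operatorname{im}y$, and the relevance condition is inherited, so we may treat the parts separately.

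If $xy+yx$ is invertible, $\ker x\cap\ker y=0$ and $g\in PwP=\bigcup_bHg_bH$. Assume it is nilpotent. The orthogonal complement of $\mathfrak h$ under the trace form consists of the matrices anticommuting with $x$. Relevance means $\xi_0-g\xi_0g^{-1}\in\mathfrak h^\perp+g\mathfrak h^\perp g^{-1}$. Hence there is $\xi$ with
\[x\xi+\xi x=y\xi+\xi y=1.\]
After conjugating by $U$, $\xi=\mat0B10$. Since $y-x$ anticommutes with $\xi$,
\[y=\mat pqr{-p},\qquad q=1-rB,\]
where $p$ and $r$ commute with $B$. The equation $y^2=0$ gives $pr=rp$ and $p^2+qr=0$. Thus all entries lie in the commutative algebra $\mathcal R=F[B,p,r]$.

Since $xy+yx=\diag(r,r)$, the element $r$ is nilpotent and $q$ is unipotent. Moreover $r=-p^2/q$, so $q-1\in p\mathcal R$. We can then choose $X\in\mathcal R$ with $q-Xp=\sqrt q$, the unipotent square root. The upper right block of $u(X)yu(-X)$ is
\[q-2Xp-X^2r=(q-Xp)^2/q=1.\]
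This conjugate of $y$ has square zero, so it equals $\mat{-z}1{-z^2}z=u^-(z)xu^-(-z)$ for some $z$. Finally $z$ is nilpotent, as $z^2=-r$.
\end{proof}

\begin{corollary}\label{cor:fixed}
Let $g=u^-(z)\oplus g_b$ have square determinant. There is a symmetric $A\in G_k$ such that the lifts of $A^\triangle$ and of $A^\triangle g$ are $\tau$-fixed.
\end{corollary}
\begin{proof}
We have $\det g=\det b$. Apply Lemma~\ref{lem:forms} to $1+z$ and to $b$, obtaining $A_0$ and $A_1$, and put $A=\diag(A_0,A_1)$. The forms $wA^\triangle$ and
$wA^\triangle g=\mat{A_0z}{A_0}{A_0}0\perp A_1\perp-A_1b$
are hyperbolic. Now use \eqref{eq:sign}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}
Let $\cT$ be a generalized function on $\wt G$ satisfying
\begin{equation}\label{eq:odd}
\cT(hgh')=\chi(h)\chi(h')\cT(g)\quad(h,h'\in\wt H),\qquad\cT\circ\tau=-\cT.
\end{equation}
Over $\R$ assume also that $\cT$ is an eigenvector of the Casimir operator of the trace form. If every such $\cT$ vanishes, the Gelfand--Kazhdan criterion (\cite{GK}, and \cite{SZ} over $\R$) gives $m(\pi,\chi)m(\pi^\vee,\chi^{-1})\le1$. The theorem then follows from Corollary~\ref{cor:dual}.

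By \eqref{eq:comm}, $\cT$ vanishes where the determinant is not a square. Suppose $F$ is $p$-adic. The group $(H\times H)\rtimes\langle\tau\rangle$ acts algebraically on $G$, so by \cite[Theorems~6.9 and 6.15]{BZ} it is enough to consider one orbit at a time. An orbit carries no distribution satisfying \eqref{eq:odd} if some element of a stabilizer has a multiplier which is not positive. For an irrelevant orbit such an element is given by \eqref{eq:irrel}. For a relevant one we take $\tau$ itself, by Lemma~\ref{lem:normal} and Corollary~\ref{cor:fixed}. Hence $\cT=0$.

Over $\R$ the same conclusion follows from the next two claims.

\begin{claim}\label{cl:open}
$\cT$ vanishes on the preimage of $PwP$.
\end{claim}
\begin{claim}\label{cl:closed}
If $\cT$ vanishes on the preimage of $PwP$, then $\cT=0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:open}]
The map $(h,b,h')\mapsto hg_bh'$ is a submersion onto $PwP$. So $\cT$ restricts to the preimage $\mathcal Y$ of $\{g_b:\det b>0\}$, and it suffices to show that the restriction vanishes. Writing $g_b=g_1\diag(1,b)$ identifies $\mathcal Y$ with a double cover of the identity component $G_k^+$. By connectedness, conjugation by $(G_k^+)^\triangle$ becomes ordinary conjugation.

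Let $\phi\in C_c^\infty(\mathcal Y)$. Let $\phi_1$ be the sum of $\phi$ and its conjugate by $\diag(-1,1,\dots,1)^\triangle$, and put $\phi_2=\phi_1-\phi_1\circ\tau$. Then $\cT(\phi_2)=4\cT(\phi)$. The regular orbital integrals of $\phi_1$ are invariant under all of $G_k^\triangle$. By Corollary~\ref{cor:fixed}, each $g\in\mathcal Y$ is $G_k^\triangle$-conjugate to $\tau(g)$. Thus the regular orbital integrals of $\phi_2$ vanish. On a group of Harish-Chandra's class, every invariant distribution annihilates such a function \cite[\S~3]{Bou}. Hence $\cT(\phi)=0$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:closed}]
Suppose $\cT\ne0$, and let $Y$ be the Zariski closure of the image of its support in $G$. It is $H\times H$-invariant and misses $PwP$. Its relevant points are covered by the images of finitely many semialgebraic maps
\[\rho_z(h,b,h')=h(u^-(z)\oplus g_b)h',\]
with $z$ a nilpotent Jordan matrix of size $j\ge1$. Semialgebraic choices exist, and they are smooth off an algebraic subset of smaller dimension. Since the support is Zariski dense in $Y$, it has a point near which $Y$ is a manifold and one of the following holds.
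\begin{enumerate}
\item There is a smooth family of nilpotent $a(g)\in\mathfrak h\cap g\mathfrak hg^{-1}$, $g\in Y$, with $\nu_g(a(g))=1$.
\item Some $\rho_z$ has a smooth section over $Y$.
\end{enumerate}
Near this point $\cT$ has finite transversal order $n$ along $Y$. Its transversal symbol is a nonzero generalized section of the $n$-th symmetric power of the normal bundle, twisted by a density bundle.

In the first case, extend $(a(g),-g^{-1}a(g)g)$ to a smooth map into $\mathfrak h\times\mathfrak h$. It defines a vector field $\mathcal D$ vanishing on $Y$. By \eqref{eq:irrel}, $\mathcal D\cT=\lambda\cT$ for a smooth function $\lambda$ with no zeros on $Y$. But $\mathcal D$ acts on the normal bundle through $\operatorname{ad}a(g)$, hence nilpotently on transversal symbols. This is a contradiction.

In the second case choose $p$ with $p^2=1$ and $pz=-zp$, and put
\[\xi=\bigl(u^-(z/2)\diag(p,-p)u^-(-z/2)\bigr)\oplus0.\]
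For $g=u^-(z)\oplus g_b$, direct multiplication shows that $\xi$ anticommutes with $x$ and $gxg^{-1}$. It is also orthogonal to all matrices supported on the second summand. As a covector at $g$, it therefore annihilates the image of $d\rho_z$. Since $\tr\xi^2=2j\ne0$, the symbol of the Casimir operator is a nonzero quadratic form on each conormal space of $Y$. Multiplication by this form is injective, so the operator raises the transversal order of $\cT$ by two. This is impossible for an eigenvector.
\end{proof}

\section{Local trace formulas}\label{sec:trace}

\subsection{The setting}
From now on $F$ is $p$-adic, with ring of integers $\cO$, uniformizer $\varpi$ and residue cardinality $q$. Conjugating by an element $\diag(aI_k,I_k)$, we may assume $\psi$ has conductor $\cO$.

Let $K=\GL_{2k}(\cO)$, let $K_n$ be its principal congruence subgroups, and let $e_n$ be the projection on $K_n$-fixed vectors. On the cover we use only large $n$, and a fixed splitting of these groups. Two splittings of a subgroup agree on squares, so any compatibility needed below holds after increasing the level by a constant. We omit lifts from the notation. The letters $C$ and $\varepsilon$ denote positive constants, which may change from line to line.

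Put $\|g\|=\max|g_{ij}|\cdot\max|(g^{-1})_{ij}|$ and $\Xi_\varepsilon(g)=\Xi(g)\|g\|^{-\varepsilon}$, where $\Xi$ is Harish-Chandra's function. Let $D(t)$ be the absolute value of the Weyl discriminant of $G_k$, and $\Delta$ the square root of that of $G$. We use Harish-Chandra's estimates (see \cite{W03,Clo}): for a parabolic subgroup $LN$, and for regular $y$ in a fixed maximal torus $T'$,
\begin{equation}\label{eq:HC}
\delta_{LN}^{1/2}(l)\int_N\Xi_\varepsilon(ln)\,dn\ll\Xi^L(l)\|l\|^{-\varepsilon/2},\qquad
\Delta(y)\int_{T'\bs G}\Xi_\varepsilon(g^{-1}yg)\,dg\ll\|y\|^{-\varepsilon/2}.
\end{equation}

Let $\pi$ be an irreducible unitary square-integrable representation of $G$, or a genuine one of $\wt G$. Fix a smooth unit vector $v$ and put $f(g)=d\langle\pi(g)v,v\rangle$, where $d$ is the formal degree relative to $Z\bs G$. Matrix coefficients of $\pi$ are $O(\Xi_\varepsilon)$, and their integrals along unipotent radicals vanish (see \cite{Li} for covers). We treat two cases together.
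\begin{itemize}
\item \emph{The Shalika case.} Here $S=S'=H$, and $\chi$ is a unitary character extending $\psi$ (a Shalika character, on the cover) which agrees with $\pi$ over $Z$. Put $t(c^\triangle u)=c$.
\item \emph{The linear case.} Here $\pi$ is a representation of $G$ with trivial central character, $S=M$, $S'=wM$ and $\chi=1$. Put $t\mat0ba0=ba$ and $y_t=\mat0t10$.
\end{itemize}
Note that $\Delta(y_t)=|2|^kD(t)$. For a class function $\phi$ on $Z\bs G_k$ consider the iterated integral
\begin{equation}\label{eq:J}
J(\phi)=\int_{S\bs G}\int_{Z\bs S'}f(g^{-1}hg)\chi(h)^{-1}\phi(t(h))\,dh\,dg.
\end{equation}
Let $\mathrm{ht}(t)$ be the maximum of $D(t)^{-1}$ and the absolute values of the ratios of eigenvalues of $t$. We call $\phi$ a \emph{test function} if it is a locally constant function of the characteristic polynomial, and $\mathrm{ht}$ is bounded on its support. We write
\[\int_\el\cdots dt=\sum_T|W(G_k,T)|^{-1}\int_{Z\bs T}\cdots dt,\]
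where $T$ runs over the classes of elliptic maximal tori of $G_k$, and $Z\bs T$ has volume one.

\subsection{Convergence}
Let $A^+$ be the set of $\diag(\varpi^{2\lambda_1},\dots,\varpi^{2\lambda_{2k}})$ with integers $\lambda_1\ge\dots\ge\lambda_{2k}$, and let $\delta$ be the modulus character of the upper triangular group. The second part of the next claim is the usual wavefront lemma (compare \cite{BO}).

\begin{claim}\label{cl:decay}
Let $a\in A^+$ and $\|y\|\le q^n$.
\begin{enumerate}
\item $\|e_n\pi(ya)v\|\ll q^{Cn}\delta(a)^{1/2}\|a\|^{-\varepsilon}$.
\item Fix a lower triangular parabolic subgroup $Q^-$ and an algebraic subgroup $R$ with $RQ^-$ open. Assume $y\in Q^-$, and $a$ is central in the standard Levi subgroup of $Q^-$. Then an $(R\cap K_n)$-invariant linear form takes the same value on $\pi(ya)v$ and on $e_{Cn}\pi(ya)v$.
\end{enumerate}
\end{claim}
\begin{proof}
For (1) we may take $y=1$, since $e_n\pi(y)=e_n\pi(y)e_{Cn}$. Suppose $K_r$ fixes $v$. Put $b_j=\diag(\varpi^2I_j,I_{2k-j})$, and let $N_j$ be the unipotent radical it contracts. On the finite-dimensional space $\pi^{K_r}$, the operator $e_r\pi(b_j^m)$ has norm $\ll\delta(b_j^m)^{1/2}q^{-\varepsilon m}$. By the Iwahori factorization, it is $\pi(b_j^m)$ followed by averaging over $K_r\cap N_j$. If $a'\in A^+$ has $\lambda_j-\lambda_{j+1}\ge n$, it conjugates this group into $K_n$. Hence
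\[e_n\pi(a'b_j^m)=e_n\pi(a')e_r\pi(b_j^m)\quad\text{on }\pi^{K_r}.\]
Use this for each $j$, to reduce all the gaps $\lambda_j-\lambda_{j+1}$ to at most $n$.

For (2), the vector $\pi(ya)v$ is fixed by $Q^-\cap K_{C'n}$, and $K_{Cn}\subset(R\cap K_n)(Q^-\cap K_{C'n})$ for large $C$.
\end{proof}

We use sets $\fS=\gamma A_S\Omega$, with $\Omega$ compact.

In the Shalika case $\gamma=1$, and $A_S$ consists of the $a\in A^+$ whose last $k$ entries are $1$. By the Iwasawa and Cartan decompositions we can choose $\Omega$ so that every $(U,\psi)$-equivariant form vanishes on $\pi(g)v$ for $g\notin H\fS$.

In the linear case choose $\gamma$ so that $\gamma^{-1}\diag(I_k,-I_k)\gamma$ is the antidiagonal permutation matrix $w_0$, and let $A_S=\{a\in A^+:w_0aw_0=a^{-1}\}$. Then $G=M\fS$ for a suitable $\Omega$, by the polar decomposition \cite{BO}.

In both cases Claim~\ref{cl:decay}(2) applies to $\gamma^{-1}S\gamma$ and $A_S$, with $Q^-$ of type $(1^k,k)$ or $(1^{2k})$ respectively. We also have
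\begin{equation}\label{eq:siegel}
\mathrm{vol}(S\bs S\gamma a\Omega)\ll\delta(a)^{-1},\qquad\|h\|\ll\|g^{-1}hg\|\quad(h\in S',\ g\in\fS).
\end{equation}
The first bound follows from $[K:K\cap aKa^{-1}]\ll\delta(a)^{-1}$. For the second, compare matrix entries; in the linear case use $w_0hw_0=\pm h$ for $h\in\gamma^{-1}S'\gamma$.

\begin{claim}\label{cl:abs}
Let $X_j$ be the image of $\{\|g\|\le q^j\}$ in $S\bs G$, $j\ge1$. Given $\varepsilon$, there is $\varepsilon'>0$ such that
\[\int_{X_j}\int_{Z\bs S'}\Xi_\varepsilon(g^{-1}hg)\,\mathrm{ht}(t(h))^{\varepsilon'}\,dh\,dg\ll j^C.\]
\end{claim}
\begin{proof}
In the linear case write $h=\diag(1,a)y_t\diag(1,a)^{-1}$ and apply the Weyl integration formula to $t$. We obtain finitely many integrals
\[\int_{Z\bs T}D(t)\,\mathrm{ht}(t)^{\varepsilon'}\int_{T^\triangle\bs G}\Xi_\varepsilon(g^{-1}y_tg)1_{X_j}(g)\,dg\,dt.\]
Let $T'$ be the centralizer of $y_t$ and $\sigma$ the involution fixing $M$. If $xg$ and $x'g$ lie over $X_j$, with $x,x'\in T'$, then a conjugate of $\sigma(x/x')(x/x')^{-1}$ has norm at most $q^{Cj}$. This bounds its eigenvalues, so the set of such $x\in T^\triangle\bs T'$ has volume $\ll j^C$. Now apply \eqref{eq:HC}, and the local integrability of small negative powers of $D$ on $T$.

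In the Shalika case, first integrate over $U$ using \eqref{eq:HC}. The same argument then applies to the symmetric pair $(M,G_k^\triangle)$.
\end{proof}

Up to a null set, $S'$ is the union of the sets
\[S'_{n,m}=\{h:q^{n-1}\le\mathrm{ht}(t(h))<q^n,\ \|h\|=q^m\},\qquad n\ge1,\ m\ge0.\]
In the linear case we also allow the weight in \eqref{eq:J} to be a function $\phi(h,g)$ invariant under $(h,g)\mapsto(shs^{-1},sg)$, $s\in S$. A uniformly bounded family of weights is \emph{tame} if there is a single $C$ such that, for $g\in\fS$, the restriction of each weight to $S'_{n,m}$ is bi-invariant under $S\cap K_{C(n+m)}$. A test function is tame, and so is the family of characteristic functions of $\{\mathrm{ht}<q^n\}$.

\begin{lemma}\label{lem:conv}
For a tame weight the outer integral in \eqref{eq:J} converges absolutely. If a tame sequence $\phi_j$ converges pointwise to $\phi$, then $J(\phi_j)\to J(\phi)$.
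\end{lemma}
\begin{proof}
Choose representatives $g=\gamma ag_0$ in $\fS$, and consider the contribution of $S'_{n,m}$. This set has volume $\ll q^{Cm}$ modulo $Z$. Apply Claim~\ref{cl:decay} to both vectors in $\langle\pi(h)\pi(g)v,\pi(g)v\rangle$. The inner integral is then $\ll q^{C(n+m)}\delta(a)\|a\|^{-\varepsilon}$. By \eqref{eq:siegel}, the range $\|a\|>q^{C'(n+m)}$ contributes $\ll q^{-n-m}$ if $C'$ is large.

By \eqref{eq:siegel} and Claim~\ref{cl:abs}, the remaining range contributes $\ll(n+m)^Cq^{-\varepsilon(n+m)}$. These majorants are summable, and are the same for all members of a tame family.
\end{proof}

\subsection{The spectral side}
\begin{lemma}\label{lem:spec}
In the Shalika case $J(1)=m(\pi,\chi)$. In the linear case $J(1)$ is the trace of $w$ on $\Hom_M(\pi,1)$.
\end{lemma}
\begin{proof}
By Claim~\ref{cl:abs}, $\Xi_\varepsilon$ is integrable on $Z\bs S$. So we can define
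\[B(v_1,v_2)=\int_{Z\bs S}\langle\pi(h)v_1,v_2\rangle\chi(h)^{-1}dh.\]
If $\pi$ has no $(S,\chi)$-equivariant form, $B=0$ and we are done. Otherwise there is one such form $\ell$ up to scalars, by Theorem~\ref{thm:unique} and \cite{JR,CS}, and $B=c\,\ell\otimes\bar\ell$. We have to show that $dc\int_{S\bs G}|\ell(\pi(g)v)|^2dg=1$. The integral is finite by Claim~\ref{cl:decay} and \eqref{eq:siegel}.

The function $g\mapsto\int_{Z\bs S}\Xi_\varepsilon(hg)\,dh$ also lies in $L^2(S\bs G)$, because $\Xi_\varepsilon*\Xi_\varepsilon\ll\Xi_{\varepsilon/2}$. Hence
\[d\int_{Z\bs G}\langle\pi(g)v,v'\rangle\overline{\ell(\pi(g)v)}\,dg\]
converges absolutely. If $K_n$ fixes $v'$ we may replace $\ell$ by $\ell\circ e_n$, and the Schur relations give the value $\overline{\ell(v')}$. Integrating first over $Z\bs S$ gives $dc\,\overline{\ell(v')}\int_{S\bs G}|\ell(\pi(g)v)|^2dg$.
\end{proof}

\subsection{The geometric side for the Shalika group}
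We measure germs by means of compact subgroups, in the manner of Rodier and M{\oe}glin--Waldspurger \cite{MW}. Let $t\in G_k$ be regular elliptic, and write $t$ also for $t^\triangle$ or a fixed lift of it. Its centralizer in $G$ is $G_t\cong\GL_2(E)$, where $E=F[t]$.

For large $n$ put $\cK=1+\varpi^n\cO_{k\times k}$ and $\zeta=\diag(\varpi^{-2n}I_k,I_k)$. For $3n\le m\le\infty$ let
\[B_m=\begin{pmatrix}\cK&\varpi^{-n}\cO_{k\times k}\\\varpi^m\cO_{k\times k}&\cK\end{pmatrix}\subset\zeta K_n\zeta^{-1},\]
so that $B_\infty\subset P$. The formula $\psi(b)=\psi(\tr b_{12})$ defines a character of $B_m$. Let $\cE_m$ be the corresponding idempotent. For an admissible representation $\rho$ define, when the limit exists,
\[\Lambda_{t,n}(\rho)=\kappa^{-1}\lim_{m\to\infty}\tr\bigl(\rho(t)\cE_m\bigr),\qquad\kappa=[\cK:\cK\cap t\cK t^{-1}]^{-1}.\]

\begin{lemma}\label{lem:small}
If $V=\rho_{U,\psi}$ is finite-dimensional, $\Lambda_{t,n}(\rho)=\tr(t|V)$ for large $n$.
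\end{lemma}
\begin{proof}
Regard $\rho$ as the space of compactly supported sections of a sheaf on the dual $F_{k\times k}$ of $U$ \cite{BZ}. Over $G_k$, a vector $v'$ gives the function which takes $a$ to the image of $\rho(\diag(a,1))v'$ in $V$. For large $n$, the image of $\cE_\infty$ consists of the functions supported on $\cK$ and constant there. It is finite-dimensional, so $\cE_m=\cE_\infty$ for large $m$. The element $t$ moves the support to $t\cK t^{-1}$ and acts on the value. Then $\cE_\infty$ averages over $\cK$, which gives the factor $\kappa$.
\end{proof}

\begin{proposition}\label{prop:shalika}
The limit $\Lambda_{t,n}(\pi)$ exists for large $n$. Let $\lambda$ be a locally constant class function on the regular elliptic set, with $D\lambda$ bounded. Suppose that for each $t$, $\Lambda_{t,n}(\pi)=\chi(t)\lambda(t)$ for all large $n$. Then
\[m(\pi,\chi)=\int_\el D(t)\lambda(t)\,dt.\]
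\end{proposition}
\begin{proof}
Extend $\delta_P$ to a right $K$-invariant function on $G$, and let $G(i)=\{g:\delta_P(g)=q^i\}$. Put
\[\mathcal W(c,g)=\int_Uf(g^{-1}c^\triangle ug)\psi(u)^{-1}du.\]

\begin{claim}\label{cl:nonell}
$J(\phi)=0$ for a test function $\phi$ supported on non-elliptic classes.
\end{claim}
\begin{claim}\label{cl:ell}
For large $n$, with $t\cK$ given volume one,
\[\Lambda_{t,n}(\pi)=\sum_i\int_{ZU\bs G(i)}\int_{t\cK}\mathcal W(c,g)\,dc\,dg.\]
\end{claim}

An elliptic test function has the form $\phi(c)=\int_{Z\bs G_k}\beta(x^{-1}cx)\,dx$, where $\beta\in C_c^\infty(Z\bs G_k)$ has regular elliptic support. Then
\[J(\phi)=\sum_i\int_{ZU\bs G(i)}\int_{Z\bs G_k}\beta(c)\chi(c^\triangle)^{-1}\mathcal W(c,g)\,dc\,dg.\]
Each term converges absolutely by \eqref{eq:HC}, since $c^\triangle$ is elliptic in $M$. By compactness, $\beta$ is a linear combination of characteristic functions of sets $Zt\cK$, with $n$ as large as we wish in terms of $t$. So Claim~\ref{cl:ell} gives $J(\phi)=\int\beta\lambda=\int_\el D\phi\lambda$.

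By Claim~\ref{cl:nonell} this formula holds for every test function. Let $\phi$ tend to $1$, and apply Lemmas~\ref{lem:conv} and \ref{lem:spec}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:nonell}]
We may assume $\phi$ is supported near the class of $Zt_0$, where $t_0\in G_{k_1}\times G_{k_2}$ and $k_1,k_2>0$. Reorder the basis so that
\[F^{2k}=W_1\oplus W_1'\oplus W_2\oplus W_2',\qquad\dim W_i=\dim W_i'=k_i,\]
where $P$ is the stabilizer of $W_1\oplus W_2$. Let $LN$ be the standard parabolic subgroup of type $(2k_1,2k_2)$. Then $N=N_0\times N'$, with $N_0=N\cap P$ and $N'=1+\Hom(W_2,W_1')$. Put $H_L=H\cap L$ and $R=H_LN_0$.

Elements of $H$ in the support of $\phi$ are $H$-conjugate to elements of $H_L$ whose two blocks have coprime characteristic polynomials. The Jacobian of conjugation depends only on these polynomials. So the inner integral in \eqref{eq:J} equals $\int_{H_L\bs H}\Phi(hg)\,dh$, where
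\[\Phi(g)=\int_{Z\bs H_L}f(g^{-1}hg)\chi(h)^{-1}\phi'(t(h))\,dh\]
and $\phi'$ is a locally constant class function on $G_{k_1}\times G_{k_2}$, supported near the class of $Zt_0$. In the same way
\[\Psi(g):=\int_{N_0}\Phi(n_0g)\,dn_0=\int_{Z\bs R}f(g^{-1}rg)\chi(r)^{-1}\phi''(r)\,dr,\]
with $\chi$ and $\phi''$ pulled back from $H_L$. Since $f$ is a cusp form, $\int_N\Phi(ng)\,dn=0$. We must justify a change in the order of integration.

On $H_L\bs G$ use the coordinates $g=ank_0$, with $a=\diag(a_1,1,1,a_2^{-1})$, $n\in N$ and $k_0\in K$. Note that $a$ normalizes $N_0$ and commutes with $N'$. We have three facts.
\begin{itemize}
\item[(a)] $\|n\|\ll\|g^{-1}hg\|^C$ on the support of $\phi'$, by coprimality.
\item[(b)] $\Phi(ank_0)$ vanishes unless the entries of $a_1,a_2$ are $\ll\|n\|^C$, by $(U\cap L,\psi)$-equivariance. The same holds for $\Psi(an'k_0)$, with $n'\in N'$ in place of $n$.
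\item[(c)] The integral of $\Xi_\varepsilon(g^{-1}hg)|\phi'(t(h))|$, over $h$ and all $g$ with $\|a\|\le q^j$, is $\ll j^C$. This is proved like Claim~\ref{cl:abs}, integrating first over $(U\cap L)N$.
\end{itemize}
On a fixed $G(i)$ we have $|\det a_1\det a_2|\gg\|n\|^{-C}$, so (b) gives $\|a\|\ll\|n\|^C$. By (a) and (c), $\Phi$ is absolutely integrable on $H_L\bs G(i)$.

Next we show that $\Psi(an'k_0)$ is absolutely integrable in $(a,n',k_0)$. Consider the part with $\|n'\|=q^l$ and $\|r\|=q^m$. By the Cartan decomposition and (b), we may write $an'=ya_+$. Here $y$ lies in the Levi subgroup of type $(1^{k_1},k,1^{k_2})$, $\|y\|\ll q^{Cl}$, and $a_+\in A^+$ is central in this Levi subgroup. The measure attached to $a$ is $\ll q^{Cl}\delta(a_+)^{-1}$.

For the parabolic subgroup $Q^-$ of this type, $RQ^-$ is open. Indeed, $R$ contains the first block row and the last block column off the diagonal, and $H_L$ projects onto $\GL(W_1)\times\GL(W_2')$. Claim~\ref{cl:decay} now shows that the range $\|a\|>q^{C'(l+m+1)}$ contributes $\ll q^{-l-m}$. Since $\|r\|\ll q^{Cl}\|a^{-1}ra\|$, (a) and (c) bound the rest by $O((l+m+1)^Cq^{-\varepsilon(l+m)})$.

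The sets $G(i)$ are left invariant under both $H$ and $N_0$. Therefore
\[J(\phi)=\sum_i\int_{H_L\bs G(i)}\Phi=\sum_i\int\Psi\cdot1_{G(i)}=\int\Psi.\]
The last integral vanishes on integrating first over $N'$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:ell}]
Put
\[F_m(g)=d\langle\pi(t)\cE_m\pi(g)v,\pi(g)v\rangle=\int_{B_m}f(g^{-1}tbg)\psi(b)^{-1}db,\]
where $B_m$ has volume one. For finite $m$, the Schur relations give $\tr(\pi(t)\cE_m)=\int_{Z\bs G}F_m$. We first show that this tends to $\int_{Z\bs G}F_\infty$. On a compact set $F_m=F_\infty$ for large $m$, so we need a uniform bound for the tails.

Let $\mathfrak g_t^\perp$ be the orthogonal complement of the Lie algebra of $G_t$. Consider the map
\[(Y_-,Y_+,c)\mapsto e^{Y_-}e^{Y_+}c\,e^{-Y_+}e^{-Y_-},\qquad Y_-\in\mathfrak u^-\cap\mathfrak g_t^\perp,\quad Y_+\in\mathfrak p\cap\mathfrak g_t^\perp,\quad c\in G_t.\]
It gives analytic coordinates near $t$, in which $P$ is defined by $Y_-=0$ and $c\in P$. Conjugating by $\zeta$, we can write each element of $tB_m$ as
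\begin{equation}\label{eq:descent}
tb=(u^-p)c(u^-p)^{-1}.
\end{equation}
Here $p$ lies in a compact subset of $P$, $\zeta^{-1}c\zeta\in G_t$ is close to $t$, and the lower left blocks of $u^-\in U^-$ and $c$ lie in $\varpi^{m-C_0}\cO_{k\times k}$. The constant $C_0$ depends only on $t$. For large $n$ and $m$, both $u^-$ and $t^{-1}u^-t$ normalize $(B_m,\psi)$. We now fix $n$.

For $r\ge1$ let $\mathcal G_r$ be the set of $g$ with $\min_{b\in B_m}\|g^{-1}tbg\|=q^{r-1}$. We prove, uniformly in large $m$,
\begin{equation}\label{eq:two}
\int_{\mathcal G_r,\ \|g\|\le q^j}|F_m|\ll j^Cq^{-\varepsilon r},\qquad
\int_{\mathcal G_r,\ \|g\|>q^j}|F_m|\ll q^{Cr-\varepsilon j}.
\end{equation}
Cutting $\mathcal G_r$ at $j=C'r$ and summing over $r$, these give the uniform bound.

For the first estimate we need
\[\int_{B_m}\int_{\|g\|\le q^j}\Xi_\varepsilon(g^{-1}tbg)\,dg\,db\ll j^C.\]
The inner integral is right $K_j$-invariant in $b$, so we may assume $m\le j+C$. By \eqref{eq:HC} it is $\ll j^C\Delta(tb)^{-1}$. If the traceless part of $c\in\GL_2(E)$ in \eqref{eq:descent} is $\mat\alpha\beta\gamma{-\alpha}$, then $\Delta(tb)\asymp|\alpha^2+\beta\gamma|_E^{1/2}$. Integrating $\Delta^{-1}$ over $\alpha$ gives $O(1+|\log|\beta\gamma|_E|)$. The average of this over $\beta$ and $\gamma$ is $O(m)$.

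For the second estimate, let $g\in\mathcal G_r$ and apply \eqref{eq:descent} to a minimizing $b$. The element $t$ is a polynomial in $c$ with bounded coefficients. Hence the lattice $(u^-p)^{-1}g\cO^{2k}$ is within distance $O(r)$ of an $\cO_E$-lattice, and these form one $G_t$-orbit. The Iwasawa decomposition of $G_t$ then gives, modulo $Z$,
\[g=u^-u(X)ag_0,\qquad a=\diag(\varpi^{2l}I_k,I_k),\quad\|g_0\|\le q^{Cr}.\]
We have $\|\cE_m\pi(g)v\|\le\|\cE_\infty v'\|$, where $v'=\pi(u(X)ag_0)v$.

The vector $v'$ is fixed by $u(\varpi^{2l+Cr}\cO_{k\times k})$, and by $\diag(x,1)u(x^{-1}X-X)$ for $x\equiv1\pmod{\varpi^{Cr}}$. Unless $l\ge-C'r$ and $\|u(X)\|\le q^{C'r}$, one of these elements lies in $B_\infty$ and has $\psi\ne1$, and then $F_m(g)=0$. We are left with
\[g=u^-p_1ak_0,\qquad p_1\in P,\quad\|p_1\|\le q^{Cr},\quad l\ge0,\quad k_0\in K.\]
For a given $l$ these $g$ have volume $\ll q^{Cr}\delta(a)^{-1}$. Claim~\ref{cl:decay}, with $R=P$, gives
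\[|F_m(g)|\le d\,\|\cE_m\pi(g)v\|\,\|\cE_m\pi(t^{-1}g)v\|\ll q^{Cr}\delta(a)\|a\|^{-\varepsilon}.\]
This proves \eqref{eq:two}.

It remains to compute $\int F_\infty$. Fix $g$ and, using the self-dual measure, put
\[\hat f(c_1,c_2;Y)=\int f(g^{-1}\diag(c_1,c_2)u(X)g)\psi(-\tr XY)\,dX.\]
This is locally constant for invertible $Y$. By Fourier inversion,
\[F_\infty(u(X)g)=\int_{t\cK}\int_{t\cK}\int_{\cK}\hat f(c_1,c_2;Y)\psi\bigl(\tr X(Y-c_2Yc_1^{-1})\bigr)\,dY\,dc_1\,dc_2,\]
where $dY$ is additive and $t\cK$ has volume one. Integration over $X$ imposes $c_1=Y^{-1}c_2Y$, with Jacobian one for the additive measure. This is possible exactly when $Y\in\cK\cap t\cK t^{-1}$. Moreover $\hat f(Y^{-1}cY,c;Y)=\mathcal W(c,\diag(Y,1)g)$. Thus $\int_UF_\infty(ug)\,du$ is $\kappa$ times the average of $\mathcal W(c,\diag(Y,1)g)$ over $c\in t\cK$ and these $Y$. Integrate over $ZU\bs G(i)$ and sum over $i$.
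\end{proof}

\subsection{The geometric side for linear periods}
\begin{proposition}\label{prop:linear}
In the linear case,
\[\tr(w\,|\Hom_M(\pi,1))=2\int_\el D(t)\Theta_\pi(y_t)\,dt.\]
\end{proposition}
\begin{proof}
Since $\Delta\Theta_\pi$ is locally bounded, the integrand is bounded. By Lemmas~\ref{lem:conv} and \ref{lem:spec}, it suffices to prove $J(\phi)=2\int_\el D(t)\phi(t)\Theta_\pi(y_t)\,dt$ for a test function $\phi$.

In the building of $\mathrm{PGL}_{2k}(F)$, the lattices stable under a given set of matrices span a convex subcomplex, which is therefore empty or contractible. Let $\mathcal B$ be the subcomplex defined by $p=\diag(I_k,0)$. For $y\in wM$ let $y_0=\varpi^iy$, where $i$ is minimal such that $y_0$ has an integral characteristic polynomial. Let $\mathcal B(y)\subset\mathcal B$ be defined by $p$ and $y_0$. It is nonempty, because the ring $\cO[p,y_0]$ is spanned by the finitely many matrices $y_0^ip^l$, $0\le i<2k$, $l=0,1$.

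Let $\mathcal B_j(g)$ be the finite subcomplex defined by $\varpi^jg\cO_{2k\times2k}g^{-1}$. Its vertices are represented by the lattices between $g\cO^{2k}$ and $\varpi^{-j}g\cO^{2k}$. Hence the Euler characteristic
\[\omega_j(y,g)=\sum_{\sigma\subset\mathcal B(y)\cap\mathcal B_j(g)}(-1)^{\dim\sigma}\]
equals $1$ if all entries of the matrices $g^{-1}y_0^ip^lg$ have absolute value at most $q^j$, and $0$ otherwise.

For $g\in\fS$, the largest entry of $g^{-1}pg$ has size $\gg\|g\|$. Multiplying $y$ by an element of $M\cap K_n$ changes the entries above by $O(q^{-n}\|y\|^C\|g\|)$. Thus the weights $\phi\omega_j$ are tame, and $J(\phi)=\lim_jJ(\phi\omega_j)$.

The group $M$ has finitely many orbits of simplices in $\mathcal B$, and the stabilizers $M_\sigma$ are open and compact modulo $Z$. Unfolding gives
\[J(\phi\omega_j)=\sum_{\sigma\in M\bs\mathcal B}\frac{(-1)^{\dim\sigma}}{\mathrm{vol}(Z\bs M_\sigma)}\int_{\{y:\,\sigma\subset\mathcal B(y)\}}\phi(t(y))\int_{\{g:\,\sigma\subset\mathcal B_j(g)\}}f(g^{-1}yg)\,dg\,dy.\]
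Both integrals are taken modulo $Z$, and $y$ ranges over a compact set of regular elements. The domains of $g$ exhaust $G$, and are left invariant under a fixed compact open subgroup $K'$. The operator $\int_{K'}\pi(x^{-1}yx)\,dx$ has finite rank, is locally constant in $y$, and has trace $\Theta_\pi(y)$ \cite{RS}. By the Schur relations the inner integral tends uniformly to $\Theta_\pi(y)$. Therefore
\[J(\phi)=\int_{Z\bs wM}\phi(t(y))\Theta_\pi(y)e(y)\,dy,\qquad e(y)=\sum_{\substack{\sigma\in M\bs\mathcal B\\\sigma\subset\mathcal B(y)}}\frac{(-1)^{\dim\sigma}}{\mathrm{vol}(Z\bs M_\sigma)},\]
where $\sigma$ runs over fixed representatives.

We compute the orbital integrals of $e$ as in \cite{Kot}. If $T$ is the centralizer of $y_t$ in $M$,
\[\int_{T\bs M}e(x^{-1}y_tx)\,dx=\sum_{\sigma\in T\bs\mathcal B(y_t)}\frac{(-1)^{\dim\sigma}}{\mathrm{vol}(Z\bs T_\sigma)}.\]
The sum is finite because the orbit of $y_t$ is closed. Let $\Gamma\subset Z\bs T$ be a torsion-free cocompact discrete subgroup. The sum is the Euler characteristic of $\Gamma\bs\mathcal B(y_t)$, divided by the covolume of $\Gamma$. This space is homotopic to a torus of dimension $\operatorname{rank}\Gamma$. So the sum is $1$ for elliptic $t$, and $0$ otherwise.

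Finally apply the Weyl formula to $t$, in the coordinates $y=\diag(1,a)y_t\diag(1,a)^{-1}$. A scalar $z$ acts by $(a,t)\mapsto(za,z^2t)$. Passing to the quotient by scalars therefore produces the factor $[F^*:F^{*2}]\cdot|2|/2=2$.
\end{proof}

\section{The root number criterion}\label{sec:main}

\subsection{The metaplectic correspondence}\label{sub:facts}
We state the results to be used. Kazhdan and Patterson \cite{KP2} defined a lift $y^*=\pm\mathfrak s(y)^2$ of $y^2$, on the set where $y^2$ is regular. This map is continuous and conjugation equivariant, satisfies $(-y)^*=y^*$, and is multiplicative over diagonal blocks. Characters of irreducible genuine representations of $\wt G$ vanish at the regular elements which do not lie over squares. For these facts see also \cite[\S\S~3--4]{FlK} and \cite[\S~3.1]{Zou}.

By \cite{FlK} and \cite[\S~3]{Zou}, each irreducible genuine essentially square-integrable $\pi$ has an essentially square-integrable lift $\Pi$. Its central character is given by $\omega_\Pi(z)=\omega_\pi(\mathfrak s(z^2))$, and
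\begin{equation}\label{eq:FK}
\Delta(y^2)\Theta_\pi(y^*)=|2|^{-k}\sum_{y_1^2=y^2}(y^*/y_1^*)\,\Delta(y_1)\Theta_\Pi(y_1).
\end{equation}
The square-integrable constituent of the principal series defining $\theta$ lifts to the Steinberg representation. On the regular elliptic set, these two representations have characters $-\Theta_\theta$ and $-1$. Hence \eqref{eq:FK} also holds for $\theta$ and the trivial representation, when $y^2$ is elliptic.

The character $\chi_0$ of $\theta_{U,\psi}$ is given on $\mathfrak s(c^\triangle)$ by a Weil factor of $\det c$ (\cite[Theorem~3.1]{Kap}, see also \cite{FrK}). In particular it equals $1$ when $\det c$ is a square.

Now let $\Pi'$ be a square-integrable representation of $G$ with trivial central character. Its Shalika multiplicity $m(\Pi')$ equals $\dim\Hom_M(\Pi',1)$. This number is $1$ if the parameter of $\Pi'$ is symplectic, and $0$ otherwise \cite{JR,JNQ,Mat,KR,Hen}. When it is $1$, the element $w$ acts on $\Hom_M(\Pi',1)$ by $\epsilon(\frac12,\Pi')$ (\cite[\S~3]{LM}, see also \cite{ALMSY}).

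\subsection{Comparison of the trace formulas}
\begin{theorem}\label{thm:main}
Let $\pi$ be an irreducible genuine essentially square-integrable representation with lift $\Pi$, and put $\Pi'=\Pi\otimes\eta^{-1}$. If the parameter of $\Pi'$ is not symplectic, $m(\pi,\chi_\eta)=0$. If it is symplectic,
\[m(\pi,\chi_\eta)=\frac{1+\eta(-1)^k\epsilon(\frac12,\Pi')}2.\]
\end{theorem}
\begin{proof}
The central character of $\pi$ agrees with $\chi_\eta$ over $Z$ if and only if $\omega_{\Pi'}=1$. We may assume this, since otherwise $m(\pi,\chi_\eta)=0$ and $\Pi'$ is not symplectic. Twisting by a power of $|\det|$, we may also assume that $\pi$ and $\eta$ are unitary.

For a regular elliptic $t\in G_k$ with centralizer $T$, put
\[\ell_\Pi(t)=\lim\Delta(x)\Theta_\Pi(x),\]
where $x\to t^\triangle$ through regular elements of $T\times T$. By the local character expansion the limit exists and is locally constant in $t$. It is bounded, since $\Delta\Theta_\Pi$ is locally bounded.

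\begin{claim}\label{cl:germs}
For large $n$, $\Lambda_{t,n}(\Pi)=\ell_\Pi(t)/(2D(t))$, and
\[\chi_0(t)^{-1}\Lambda_{t,n}(\pi)=\Theta_\Pi(y_t)+\begin{cases}|2|^{-k}\ell_\Pi(s)/D(t)&t=s^2,\ s\in T,\\0&t\notin T^2.\end{cases}\]
\end{claim}

The first formula holds for $\Pi'$ as well, by twisting. Proposition~\ref{prop:shalika} gives $\int_\el\ell_{\Pi'}=2m(\Pi')$, which is the formula of \cite{BW1}.

Apply the same proposition to $\pi$, using the second formula multiplied by $\eta(\det t)^{-1}$. Since $\det y_t=(-1)^k\det t$, the first term contributes $\eta(-1)^k\int_\el D(t)\Theta_{\Pi'}(y_t)\,dt$. The squares have index $4|2|^{-k}$ in $Z\bs T$, so the second term contributes $\frac14\int_\el\ell_{\Pi'}=\frac12m(\Pi')$. By Proposition~\ref{prop:linear},
\[m(\pi,\chi_\eta)=\tfrac12m(\Pi')+\tfrac12\eta(-1)^k\tr(w\,|\Hom_M(\Pi',1)).\]
The theorem follows from the last paragraph of \S~\ref{sub:facts}.
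\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:germs}]
The trace $\tr(\rho(t)\cE_m)$ is the average of $\Theta_\rho(tb)\psi(b)^{-1}$ over $B_m$. The set $tB_m$ is conjugate under $\zeta$ to a subset of $tK_n$. So for large $n$, $\Lambda_{t,n}$ depends only on the germ of the character at $t$. It is linear in this germ, and vanishes on constants.

Let $\rho=\Ind_P^G1$, with normalized induction. Only the open cell contributes to $\rho_{U,\psi}$, which is the trivial character of $G_k^\triangle$. Thus $\Lambda_{t,n}(\rho)=1$ by Lemma~\ref{lem:small}. The formula for induced characters gives $\ell_\rho(t)=2D(t)$.

The Lie algebra of $G_t\cong\GL_2(E)$ has two nilpotent orbits. By the local character expansion, $\Theta_\Pi=c_0+c_1\Theta_\rho$ near $t$, for constants $c_0$ and $c_1$. Since $\Delta(x)\to0$ as $x\to t$,
\[\Lambda_{t,n}(\Pi)=c_1=\ell_\Pi(t)/(2D(t)).\]

Suppose $t=s^2$. A lift of $t^\triangle$ is, up to sign, the square of a lift of $s^\triangle$. It is therefore centralized by $G_t$. The local character expansion for covers \cite[\S~4]{Li} allows the same argument, and gives $\Lambda_{t,n}(\pi)=\ell_\pi(t)/(2D(t))$. Take the lift $\mathfrak s(t^\triangle)$, on which $\chi_0=1$.

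Apply \eqref{eq:FK} to $y=\diag(s_1,s_2)$, with $s_1,s_2\to s$ in $T$. By block compatibility $y^*\to\mathfrak s(t^\triangle)$, since the two blocks contribute the same sign. The square roots of $y^2$ are $\diag(\pm s_1,\pm s_2)$, and they have the same image under $*$. Also $\omega_\Pi(-1)=1$, and $\diag(s,-s)$ is conjugate to $y_t$. Hence
\[\ell_\pi(t)=2|2|^{-k}\bigl(\ell_\Pi(s)+|2|^kD(t)\Theta_\Pi(y_t)\bigr),\]
as required.

Suppose $t\notin T^2$. A regular element $x$ near $t$ is conjugate into a maximal torus of $G_t$, and it is a square in that torus only if the torus is $E(\sqrt t)^*$. In that case $x$ is elliptic, and its two square roots are conjugate to elements near $\pm y_t$, where $\Theta_\Pi$ has the constant value $\Theta_\Pi(y_t)$. Comparing \eqref{eq:FK} for $\pi$ and for $\theta$, we find that
\[\Theta_\pi=\Theta_\Pi(y_t)\,\Theta_\theta\]
near $t$. By Lemma~\ref{lem:small}, $\Lambda_{t,n}(\theta)=\chi_0(t)$. This completes the proof.
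\end{proof}

\end{document}
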